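\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tM}{\widetilde M}
\newcommand{\hA}{\widehat A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\bk}{\mathbf k}

\title[The Atiyah--Weinstein formula with boundary]
{The Atiyah--Weinstein index formula\\ for manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

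\begin{abstract}
We attach an analytic and a topological index to every homogeneous
symplectomorphism between the cotangent bundles of two compact manifolds with
boundary. By making the associated Fourier integral operator trivial at the
boundary and passing to closed manifolds, we show that the two are equal. No
transmission condition is required. We deduce an index formula for elliptic
systems of Fourier integral operators of Boutet de Monvel type.
\end{abstract}
\maketitle
\begin{center}{\footnotesize
2020 Mathematics Subject Classification: 58J20, 58J32, 58J40}
\end{center}

\section*{Introduction}

A homogeneous symplectomorphism $\chi\colon T^*Y\setminus0\to T^*X\setminus0$
between the cotangent bundles of two closed manifolds is quantized by Fourier
integral operators from $L^2(Y)$ to $L^2(X)$. Such an operator is Fredholm if its
principal symbol has modulus one. Weinstein \cite{W1,W2} asked for the index, and
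the Atiyah--Weinstein conjecture predicted that it is a characteristic number of
the manifold obtained by gluing the two coball bundles along $\chi$. Epstein and
Melrose \cite{EM} computed the index for $X=Y$, and Leichtnam, Nest and Tsygan
\cite{LNT} did so in general. Epstein \cite{E} proved a version for more general
fillings of contact manifolds.

For manifolds with boundary the problem was set up by Battisti, Coriasco and
Schrohe \cite{BCS}. Assuming that $\chi$ satisfies the transmission condition,
they extended Boutet de Monvel's calculus \cite{B} to Fourier integral operators
and showed that elliptic elements are Fredholm. Following Weinstein, they also
associated such a Fredholm operator with $\chi$ and a section of the Maslov bundle.
They did not compute its index, and we know of no later formula, either for this
operator or for the other elliptic elements of their calculus. The recent work on
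boundary problems with shifts \cite{BNSS,ESS} concerns transformations which come
from diffeomorphisms of the base.

In this article we solve the problem with the strategy which Melo, Schick and
Schrohe used for families of Boutet de Monvel operators \cite{MSS2}, see also
\cite{MSS1}, and whose origin lies in \cite{AB,B}. They show that the boundary
symbol carries no more K-theory than the functions on the boundary. An elliptic
problem can therefore be replaced by one which is a multiplication near the
boundary. This is glued to the identity on a second copy of the manifold, and the
index theorem for closed manifolds does the rest.

Two things have to be added when $\chi$ is not the identity. First, the boundary
symbol is no longer a Wiener--Hopf operator: it involves a diffeomorphism of each
conormal line. We prove that it is invertible for every such diffeomorphism, so
that the freedom in choosing the latter causes no obstruction. Second, $\chi$
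itself has to be deformed near the boundary, and Fourier integral operators do not
depend on $\chi$ continuously in norm. We show that the part of the operator which
crosses the boundary does, and that this suffices to keep the index constant.

Our main result, Theorem~\ref{main}, holds for every $\chi$ in dimension $n\ge2$.
It says that the truncation $\Phi_+$ of a Fourier integral operator with unitary
symbol, subject to a winding condition at the boundary which can always be met, is
Fredholm, and that
\[
\ind\Phi_+=\int_{M_\chi}\hA(M_\chi)
\]
for a closed $2n$-manifold $M_\chi$ built from $\chi$. Without the transmission
condition even the Fredholm property appears to be new. It follows that the index
vanishes for $n\le5$ and for domains in $\R^n$. Under the transmission condition we
then obtain, in Theorem~\ref{systems}, the index of every elliptic $N\times N$
system of order and class zero in the calculus of \cite{BCS}, with arbitrary
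singular Green, trace and potential terms.

We stress that the formula for closed manifolds is used and not reproved. The proof
of Theorem~\ref{main} does not rely on the calculus of \cite{BCS}, which enters only
in Theorem~\ref{systems}.

Section~\ref{s:fio} describes $\chi$ near the boundary, introduces the operators
and recalls the closed case. In Section~\ref{s:symbol} we study the boundary symbol
and establish the Fredholm property. Section~\ref{s:index} contains the definition
of the two indices and the proof that they agree. Systems and boundary conditions
are the subject of Section~\ref{s:systems}. The deformation of $\chi$ and the
estimates for the operators across the boundary are deferred to two appendices.

\section{Truncated Fourier integral operators}\label{s:fio}

Throughout, $X$ and $Y$ are compact connected manifolds of dimension $n\ge2$ with
non-empty boundary, and $\chi\colon T^*Y\setminus0\to T^*X\setminus0$,
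$(y,\eta)\mapsto(x,\xi)$, is a symplectomorphism which is positively homogeneous of
degree one. Thus $\chi^*(\xi\,dx)=\eta\,dy$. As a diffeomorphism of manifolds with
boundary, $\chi$ maps the covectors over $\partial Y$ onto those over $\partial X$.
We fix collars and write $y=(y',y_n)$, $\eta=(\eta',\eta_n)$ there, and likewise on
$X$. Our reference for Fourier integral operators is \cite[Chapter 25]{H}.

The first lemma is known from \cite{BCS}. We include the proof to make clear that
it needs no transmission condition.

\begin{lemma}\label{boundary}
There is a diffeomorphism $b\colon\partial Y\to\partial X$ such that, after
identifying the two boundaries by $b$,
\[
\chi(y',0,\eta',\eta_n)=(y',0,\eta',\kappa(y',\eta))
\qquad\text{with}\quad\partial_{\eta_n}\kappa>0 .
\]
\end{lemma}

\begin{proof}
The kernel of the symplectic form on $\{y_n=0\}$ is spanned by
$\partial_{\eta_n}$, and $\chi$ maps it to the corresponding kernel on
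$\{x_n=0\}$. So for $y_n=0$ and $\eta'\ne0$ the component $x'$ does not depend on
$\eta_n$. Letting $\eta_n\to\pm\infty$ and using homogeneity, we see that it equals
its value at $\eta=(0,\pm1)$. Hence $x'=b(y')$ for a smooth map $b$. The same
argument for $\chi^{-1}$ yields an inverse of $b$, and $\xi\,dx=\eta\,dy$ gives
$(db)^t\xi'=\eta'$. Finally, $x_n=cy_n$ with a smooth function $c>0$, and at
$y_n=0$ we have $1=\{\xi_n,x_n\}=c\,\partial_{\eta_n}\xi_n$.
\end{proof}

We write $Z$ for the common boundary. Let $Y^-$ be a second copy of $Y$ and form
the closed manifolds
\[
\tY=Y\cup_ZY^-,\qquad \tX=X\cup_ZY^- .
\]
Both contain $Z\times(-1,1)$. We choose Riemannian metrics which agree on $Y^-$ and
restrict to the same product metric on $Z\times(-1,1)$. For nearby points $x,y$ of
this cylinder let
\[
v(x,y)=\exp_y^{-1}x=(\exp_{y'}^{-1}x',\,x_n-y_n).
\]

\begin{lemma}\label{phase}
For small $\eps_0>0$ there is a smooth real function $q(y,\theta)$, defined for
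$0\le y_n\le\eps_0$ and $\theta\in T^*_yY\setminus0$ and homogeneous of degree one,
such that
\begin{equation}\label{phi}
\phi(x,y,\theta)=\langle v(x,y),\theta\rangle+y_nq(y,\theta)
\end{equation}
is a nondegenerate phase function for the graph of $\chi$ over this part of the
collar. The function $k(y',\theta)=\theta_n-q(y',0,\theta)$ is the inverse of
$\kappa$ with respect to the last variable.
\end{lemma}

\begin{proof}
If $y_n$ is small and $(x,\xi)=\chi(y,\eta)$, then $x$ is close to $y$, and
$\xi=\partial_x\langle v(x,y),\theta\rangle$ defines $\theta\in T^*_yY$. For
$y_n=0$ we have $x=y$ and $\theta=\xi$. By Lemma~\ref{boundary},
$\eta\mapsto\theta$ is a diffeomorphism of $T^*_yY\setminus0$ for $y_n=0$, hence
also for small $y_n$. Regard $x$ as a function of $(y,\theta)$ and put
$S(y,\theta)=-\langle v(x,y),\theta\rangle$. In local coordinates,
$\xi\,dx=\eta\,dy$ gives
\[
dS=-v\,d\theta-\bigl(\eta+\partial_y\langle v,\theta\rangle\bigr)\,dy .
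\]
So $\phi=\langle v,\theta\rangle+S$ satisfies $\partial_\theta\phi=0$,
$\partial_x\phi=\xi$ and $-\partial_y\phi=\eta$ on the graph. It is nondegenerate
because $\partial_xv$ is invertible. As $S$ vanishes for $y_n=0$, we can write
$S=y_nq$. There, $-\partial_y\phi=\eta$ reads $\eta=(\theta',\theta_n-q)$.
\end{proof}

We extend $q$ smoothly to $|y_n|\le\eps_0$ and decrease $\eps_0$ so that
$1-\partial_{\theta_n}q>0$. The following proposition, proved in
Appendix~\ref{a:deform}, extends $\chi$ to the closed manifolds and makes it
trivial near $Y^-$.

\begin{proposition}\label{deform}
There are $0<\eps_1<\eps<\eps_0$ and a smooth family of homogeneous
symplectomorphisms $\chi_t\colon T^*\tY\setminus0\to T^*\tX\setminus0$,
$0\le t\le1$, mapping $T^*Y\setminus0$ onto $T^*X\setminus0$, such that:
\begin{enumerate}
\item Over $|y_n|\le\eps_0$, $\chi_t$ has the phase function $\phi_t$ obtained from
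\eqref{phi} by replacing $q$ with $\beta_t(y_n)q$, where $0\le\beta_t\le1$.
\item Outside $|y_n|<\eps$, $\chi_t$ equals $\chi$ over $Y$ and the identity over
$Y^-$.
\item $\chi_0$ extends $\chi$, and $\chi_1$ is the identity over
$Y^-\cup\{0\le y_n\le\eps_1\}$.
\end{enumerate}
\end{proposition}

Let $\Phi\colon L^2(\tY)\to L^2(\tX)$ be a classical Fourier integral operator of
order zero associated with an extension of $\chi$, for instance $\chi_0$. Denote by
$\Pi$ the multiplication by the characteristic function of $Y$ or of $X$, and let
$\Pi^\perp=1-\Pi$. The \emph{truncation} of $\Phi$ is
\[
\Phi_+=\Pi\Phi\Pi\colon L^2(Y)\to L^2(X).
\]
Lemma~\ref{phase} applies to the extension on both sides of $Z$. For $y$ near $Z$
the kernel of $\Phi$ is therefore, up to a smooth function,
\begin{equation}\label{kernel}
(2\pi)^{-n}\zeta'(x',y')\,\zeta''(x_n)
\int_{T^*_y\tY}e^{i\phi(x,y,\theta)}a(y,\theta)\,d\theta .
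\end{equation}
Here $\zeta'$ and $\zeta''$ are cut-off functions near the diagonal and near zero,
and $a$ is a classical symbol of order zero which vanishes for $|\theta|\le1/2$. For
$y\in Y$, only the values of $q$ and $a$ on $y_n\ge0$ occur in \eqref{kernel}. So
the class of truncated operators does not depend on the extension, and modulo compact
operators $\Phi_+$ is determined by the principal symbol over $Y$.

After division by the symplectic half density, this principal symbol is a section
$s$ of the Maslov bundle over $S^*Y$, and $\Phi^*\Phi$ has the principal symbol
$|s|^2$. In the collar $\phi$ trivializes the Maslov bundle, so $s$ becomes a
function there. At $y_n=0$ we have $\partial_\theta^2\phi=0$, and the mixed Hessians
$\partial_x\partial_\theta\phi$ and $\partial_y\partial_\theta\phi$ have determinants
$1$ and $\pm\partial_{\theta_n}k$. The leading term of $a$ is thus
\begin{equation}\label{amplitude}
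a_0=s\,(\partial_{\theta_n}k)^{1/2}\qquad\text{for }y_n=0 .
\end{equation}

\begin{definition}\label{weinstein}
We call $\Phi$ a \emph{Weinstein operator} for $\chi$ if $|s|=1$ over $Y$ and if,
for every $(y',\theta')\in S^*Z$, the total change of
$\arg s(y',0,\theta',\theta_n)$ along $\theta_n\in\R$ lies in $(-\pi,\pi)$.
\end{definition}

Weinstein operators always exist. The Maslov bundle has transition functions
$\exp(i\pi\sigma_{jl}/4)$, where $(\sigma_{jl})$ is a locally constant integer
cocycle. Take a cover in which only the chart given by $\phi$ meets
$\{y_n\le\eps_0\}$, and a subordinate partition of unity $(\psi_l)$. The functions
$\exp(\frac{i\pi}4\sum_l\psi_l\sigma_{jl})$ then define a section $s_0$ with
\begin{equation}\label{s0}
|s_0|=1,\qquad s_0=1\quad\text{for }y_n\le\eps_0 .
\end{equation}

\begin{remark}
If $s$ satisfies the transmission condition, the second requirement in
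Definition~\ref{weinstein} says that its winding number along each conormal line is
zero. Simple examples of $\chi$ already violate the transmission condition. For the
time one flow of a Hamiltonian equal to $y_n|\eta|$ near $Z$ one finds
$\kappa=\eta_n\cosh1-|\eta|\sinh1$, which has different slopes at $\pm\infty$.
\end{remark}

We finally recall the closed case. Cotangent bundles are oriented by
$(d\eta\wedge dy)^n$, and $\hA[M]$ stands for $\int_M\hA(M)$.

\begin{theorem}[Leichtnam, Nest and Tsygan \cite{LNT}]\label{closed}
Let $\tY$ and $\tX$ be closed connected manifolds, and let
$\Phi\colon L^2(\tY)\to L^2(\tX)$ be a scalar Fourier integral operator of order
zero with nowhere vanishing principal symbol, associated with a homogeneous
symplectomorphism. Use the latter to glue the coball bundles to
$\tM=B^*\tY\cup(-B^*\tX)$. Then
\[
\ind\Phi=\int_{\tM}\hA(\tM)\,e^c,
\]
where $c\in H^2(\tM;\C)$ depends on the principal symbol and restricts to zero on
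both coball bundles.
\end{theorem}

The class $c$ is represented by a form supported near $S^*\tY$, and $c^2=0$. Near
$S^*\tY$ the class $\hA(\tM)$ is pulled back from $\tY$. For $n\ge2$ it therefore
has no component of degree $2n-2$ there, and we get
\begin{equation}\label{closedformula}
\ind\Phi=\hA[\tM].
\end{equation}

\section{Invertibility of the boundary symbol}\label{s:symbol}

Let $k$ and $a$ be classical symbols on $\R$ of orders one and zero, with $k$ real
and $\inf k'>0$. We define $U=U_{k,a}$ on $L^2(\R)$ by
\[
\widehat{Uu}(\tau)=a(\tau)\,\hat u(k(\tau)).
\]
It is unitary if $|a|^2=k'$. Let $U_\infty$ be the operator obtained in the same way
from the leading terms $k_\infty(\tau)=c_\pm\tau$ and $a_\infty(\tau)=a_\pm$,
$\pm\tau>0$. We write $P$ for the multiplication by the characteristic function of
$\R_+$, and $P^\perp=1-P$.

For $\Phi$ as in \eqref{kernel} and $(y',\theta')\in T^*Z\setminus0$, let
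$U(y',\theta')$ be the operator defined by $k(y',\theta',\cdot)$ and
$a_0(y',0,\theta',\cdot)$. The \emph{boundary symbol} of $\Phi$ is
\[
\gamma(\Phi)(y',\theta')=PU(y',\theta')P\colon L^2(\R_+)\to L^2(\R_+).
\]
For $\chi=\mathrm{id}$ this is the usual Wiener--Hopf operator. Under the
transmission condition it is the boundary symbol of \cite{BCS}.

Neither $U$ nor $\Phi$ depends on the phase continuously in norm. Their off-diagonal
blocks behave better, as we show in Appendix~\ref{a:blocks}. We denote the essential
norm by $\|\cdot\|_\ess$.

\begin{proposition}\label{blocks}
The following statements hold, and so do those with the projections and their
complements interchanged.
\begin{enumerate}
\item $\|P^\perp UP\|_\ess\le\|P^\perp U_\infty P\|$. If $k$ and $a$ depend smoothly
on a parameter, then $P^\perp UP$ is norm continuous.
\item $\|\Pi^\perp\Phi\Pi\|_\ess\le\sup_{S^*Z}\|P^\perp U(y',\theta')P\|$.
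\item If $\Phi_t$ is associated with $\chi_t$ and is defined by phases and amplitudes
which are smooth in $t$, then $\Pi^\perp\Phi_t\Pi$ is norm continuous.
\end{enumerate}
\end{proposition}

This amount of continuity is enough because of the next lemma.

\begin{lemma}\label{stable}
Let $F_t$, $0\le t\le1$, be Fredholm operators between Hilbert spaces. If
$F_t^*F_t$ and $F_tF_t^*$ are norm continuous, then $\ind F_t$ is constant.
\end{lemma}

\begin{proof}
Fix $t_0$ and choose $\delta>0$ such that neither operator has spectrum in
$(0,\delta]$ at $t_0$. Near $t_0$ their spectral projections for $[0,\delta)$ are
norm continuous, so they have constant finite ranks. The difference of these ranks
is $\ind F_t$, since the non-zero eigenvalues of the two operators agree with
multiplicity.
\end{proof}

We shall apply it by means of the identities
\begin{equation}\label{squares}
\begin{aligned}
\Phi_+^*\Phi_+&=\Pi\Phi^*\Phi\Pi-(\Pi^\perp\Phi\Pi)^*(\Pi^\perp\Phi\Pi),\\
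\Phi_+\Phi_+^*&=\Pi\Phi\Phi^*\Pi-(\Pi\Phi\Pi^\perp)(\Pi\Phi\Pi^\perp)^*
\end{aligned}
\end{equation}
and their analogues for $U$ and $P$. If $U$ is unitary, they show that $PUP$ is
invertible exactly when both off-diagonal blocks have norm less than one. It is
Fredholm if both have essential norm less than one.

\begin{theorem}\label{invertible}
Let $a=e^{i\vartheta}(k')^{1/2}$, where $\vartheta$ is real and its limits
$\vartheta_\pm$ at $\pm\infty$ satisfy $|\vartheta_+-\vartheta_-|<\pi$. Then $PUP$
is invertible on $L^2(\R_+)$.
\end{theorem}

In complex analysis, the equation $PUPu=f$ is known as Haseman's problem, see
\cite{Li}. The proof below combines the classical area argument for its uniqueness
with Coburn's argument for Toeplitz operators \cite{C}.

\begin{proof}
We first show that $PUP$ is Fredholm. Let $Q$ be the projection onto the positive
frequencies and $\delta_cu(x)=c^{-1/2}u(x/c)$. Then
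\[
U_\infty=e^{i\vartheta_+}\delta_{c_+}Q+e^{i\vartheta_-}\delta_{c_-}(1-Q).
\]
The Mellin transform on $L^2(\R_+)$ turns $\delta_c$ into multiplication by
$c^{i\lambda}$ and $PQP$ into multiplication by
$p(\lambda)=(1+e^{2\pi\lambda})^{-1}$, $\lambda\in\R$, see \cite{Es}. So
$PU_\infty P$ corresponds to the function
\[
e^{i\vartheta_+}c_+^{i\lambda}\,p(\lambda)
+e^{i\vartheta_-}c_-^{i\lambda}\,(1-p(\lambda)).
\]
Its modulus is at least $|2p(\lambda)-1|=|\tanh\pi\lambda|$, and at $\lambda=0$ it is
non-zero by assumption. Hence $PU_\infty P$ is invertible, and the off-diagonal blocks
of the unitary $U_\infty$ have norm less than one. By Proposition~\ref{blocks}(1),
$PUP$ is Fredholm.

The same applies to the operators defined by $k_t(\tau)=(1-t)k(\tau)+t\tau$ and
$(1-t)\vartheta$, which join $U$ to the identity. Proposition~\ref{blocks}(1) and
Lemma~\ref{stable} give $\ind PUP=0$.

It remains to see that the kernel or the cokernel is trivial. Let
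$u,w\in L^2(\R_+)$ satisfy $PUu=0$ and $PU^*w=0$. Write $H^p_+$ and $H^p_-$ for the
Hardy spaces of the upper and the lower half plane. Then $\hat u,\hat w\in H^2_-$ and
$\widehat{Uu},\widehat{U^*w}\in H^2_+$. Using $w=UU^*w$ and $|a|^2=k'$, we obtain
\[
h:=\hat u\;\overline{\widehat{U^*w}}\in H^1_-,\qquad
k'\cdot(h\circ k)=\widehat{Uu}\;\overline{\hat w}\in H^1_+ .
\]
The function $G(\tau)=\int_{-\infty}^\tau h$ is absolutely continuous and vanishes
at $\pm\infty$. It extends holomorphically to a function $G_-$ on the lower half
plane, while $G\circ k$ extends to a function $G_+$ on the upper one. The signed area
$\frac1{2i}\int_\R\overline G\,dG$ is unchanged when $G$ is replaced by $G\circ k$.
Green's formula in the two half planes therefore yields
\[
-\iint|G_-'|^2=\iint|G_+'|^2 .
\]
Here we integrate first along the lines $|\mathrm{Im}\,z|=\delta$, on which $G_\pm$
converges uniformly and $G_\pm'$ converges in $L^1$ as $\delta\to0$. It follows that
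$h=0$. A non-zero function in $H^2_\pm$ is non-zero almost everywhere, so $u=0$ or
$w=0$.
\end{proof}

\begin{corollary}\label{fredholm}
If $\Phi$ is a Weinstein operator, then $\gamma(\Phi)$ is invertible and $\Phi_+$ is
Fredholm.
\end{corollary}

\begin{proof}
By \eqref{amplitude}, Theorem~\ref{invertible} applies to every $U(y',\theta')$. The
norms of its off-diagonal blocks are less than one, and they are continuous on the
compact space $S^*Z$. By Proposition~\ref{blocks}(2), both off-diagonal blocks of
$\Phi$ have essential norm less than one. The principal symbols of $\Phi^*\Phi-1$ and
$\Phi\Phi^*-1$ vanish over $Y$ and $X$, respectively, so their truncations are
compact. Now \eqref{squares} shows that $\Phi_+^*\Phi_+$ and $\Phi_+\Phi_+^*$ are
invertible modulo compact operators.
\end{proof}

\section{The index theorem for symplectomorphisms}\label{s:index}

\begin{definition}
The \emph{analytic index} of $\chi$ is $\ind_a(\chi)=\ind\Phi_+$, where $\Phi$ is a
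Weinstein operator for $\chi$.
\end{definition}

For the topological index we use the map $\chi_1$ of Proposition~\ref{deform}. Let
$K_Y$ be the zero section over $Y\setminus\{y_n<\eps_1\}$, and define $K_X$ in the
same way. Where $\chi_1$ is the identity, it extends over the zero section. This gives
a symplectomorphism
\begin{equation}\label{ends}
\chi_1\colon T^*\tY\setminus K_Y\longrightarrow T^*\tX\setminus K_X .
\end{equation}
Let $\Omega_Y$ be the unit coball bundle over $Y\setminus\{y_n<\eps_1/2\}$, with its
corners rounded, and let $\Omega_X=\chi_1(\Omega_Y\setminus K_Y)\cup K_X$. These are
compact domains with star-shaped fibers, homotopy equivalent to $Y$ and $X$.

\begin{definition}
Let $M_\chi=\Omega_Y\cup(-\Omega_X)$ be the closed oriented $2n$-manifold obtained by
identifying the two boundaries by $\chi_1$. The \emph{topological index} of $\chi$ is
$\ind_t(\chi)=\hA[M_\chi]$.
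\end{definition}

Clutching $T\Omega_Y$ and $T\Omega_X$ by $d\chi_1$ gives a symplectic, hence complex,
vector bundle $V$ over $M_\chi$. The clutching map for $TM_\chi$ differs from
$d\chi_1$ by the reflection of the normal line. We add a trivial real line and reflect
it as well, which does not change its isomorphism class. The two reflections together
form a rotation, which is homotopic to the identity. So
\begin{equation}\label{V}
TM_\chi\oplus\R\cong V\oplus\R .
\end{equation}
The same holds for the manifold $\tM$ in Theorem~\ref{closed}.

\begin{theorem}\label{main}
Let $\chi\colon T^*Y\setminus0\to T^*X\setminus0$ be a homogeneous symplectomorphism,
where $X$ and $Y$ are compact connected manifolds with boundary of dimension $n\ge2$.
For every Weinstein operator $\Phi$, the truncation $\Phi_+$ is Fredholm and
\[
\ind\Phi_+=\int_{M_\chi}\hA(M_\chi).
\]
In particular, $\ind_a(\chi)=\ind_t(\chi)$, and neither depends on the choices made.
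\end{theorem}

\begin{proof}
The Fredholm property is Corollary~\ref{fredholm}. In Step 1 we put the symbol into a
convenient form. In Steps 2 and 3 we deform $\Phi$, without changing the index of its
truncation, to an operator which is the identity near $Y^-$. Steps 4 and 5 compare the
analytic and the topological index with those of the resulting problem on the closed
manifolds, in the manner of \cite{MSS2}.

\smallskip
\emph{Step} 1. With $s_0$ as in \eqref{s0}, the quotient $s/s_0$ is a map from $S^*Y$
to the unit circle. It is null-homotopic on every fiber. This is clear for $n\ge3$. For
$n=2$, the change of its argument around a fiber over $Z$ is a multiple of $2\pi$ and
also a difference of two numbers in $(-\pi,\pi)$. So it is zero, and since $Y$ is
connected it is zero on all fibers. We can thus write
\[
s=s_0\,g\,e^{i\vartheta},
\]
where $\vartheta\colon S^*Y\to\R$ is smooth with mean zero on each fiber and $g$ is a
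smooth function of modulus one on $Y$. Multiplication by $g$ is unitary on $L^2(Y)$, so
we may assume that $g=1$. By Definition~\ref{weinstein},
\begin{equation}\label{jump}
|\vartheta(y',0,0,1)-\vartheta(y',0,0,-1)|<\pi\qquad(y'\in Z).
\end{equation}
We extend $\vartheta$ to a smooth real function on $S^*\tY$.

\smallskip
\emph{Step} 2. Define a section $s_t$ of the Maslov bundle of $\chi_t$ as follows. Over
$|y_n|\le\eps_0$ it is $1$ in the trivialization given by $\phi_t$. Over the rest of $Y$
it is $s_0$, and over the rest of $Y^-$ it is the symbol of the identity. These pieces
fit together by \eqref{s0} and Proposition~\ref{deform}(2). Using the phase $\phi_t$ in
the collar and fixed phase functions elsewhere, we quantize $s_te^{i(1-t)\vartheta}$ to
operators
\[
\Phi_t\colon L^2(\tY)\to L^2(\tX)
\]
whose phases and amplitudes are smooth in $t$. Since $\Phi_0$ and $\Phi$ have the same
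principal symbol over $Y$, the difference $\Phi_{0,+}-\Phi_+$ is compact.

\smallskip
\emph{Step} 3. By \eqref{jump}, each $\Phi_t$ is a Weinstein operator for the restriction
of $\chi_t$ to $T^*Y\setminus0$. Hence $\Phi_{t,+}$ is Fredholm. The composition theorem,
applied with the parameter $t$, shows that $\Phi_t^*\Phi_t$ and $\Phi_t\Phi_t^*$ are smooth
families of pseudodifferential operators of order zero. In particular they are norm
continuous. So are the off-diagonal blocks of $\Phi_t$, by Proposition~\ref{blocks}(3).
From \eqref{squares} and Lemma~\ref{stable} we conclude that
\[
\ind\Phi_+=\ind\Phi_{0,+}=\ind\Phi_{1,+} .
\]

\smallskip
\emph{Step} 4. Over a neighborhood of $Y^-$, the map $\chi_1$ is the identity and the
principal symbol of $\Phi_1$ is $1$. Let $\psi$ be a smooth function supported in this
neighborhood and equal to one on $Y^-$. Then $\Phi_1\psi-\psi$ and $\psi\Phi_1-\psi$ are
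compact. With respect to the decompositions $L^2(\tY)=L^2(Y)\oplus L^2(Y^-)$ and
$L^2(\tX)=L^2(X)\oplus L^2(Y^-)$, the operator $\Phi_1$ is therefore a compact
perturbation of $\Phi_{1,+}\oplus1$. Its symbol vanishes nowhere, and
\eqref{closedformula} gives
\[
\ind\Phi_{1,+}=\ind\Phi_1=\hA[\tM],
\]
where $\tM$ is glued by $\chi_1$.

\smallskip
\emph{Step} 5. Choose connections $\nabla^Y$ and $\nabla^X$ on the tangent bundles of
$T^*\tY$ and $T^*\tX$ which correspond under \eqref{ends} outside compact subsets of the
interiors of $\Omega_Y$ and $\Omega_X$. By \eqref{V},
\[
\hA[M_\chi]=\int_{\Omega_Y}\hA(\nabla^Y)-\int_{\Omega_X}\hA(\nabla^X).
\]
The same expression computes $\hA[\tM]$ if we enlarge the domains of integration to
$B^*\tY$ and to $\chi_1(B^*\tY\setminus K_Y)\cup K_X$, which is a fiberwise rescaling of
$B^*\tX$. The two added regions correspond under $\chi_1$, together with their
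orientations and connections. Their contributions cancel, so $\hA[\tM]=\hA[M_\chi]$.
\end{proof}

\begin{corollary}\label{vanishing}
We have $\ind_a(\chi)=0$ if $n$ is odd or if the rational Pontryagin classes of $Y$
vanish. This is the case whenever $n\le5$, and whenever $Y$ is a compact domain in $\R^n$.
\end{corollary}

\begin{proof}
For odd $n$ the dimension of $M_\chi$ is not divisible by four. Now suppose that the
rational Pontryagin classes of $Y$ vanish. For $n\le4$ this is automatic, as
$H^n(Y;\mathbb Q)=0$.

Since $X$ and $Y$ are connected and have boundary, their cosphere bundles admit sections.
This has two consequences. First, the mod $2$ Poincar\'e polynomial of $S^*Y$ is that of
$Y$ multiplied by $1+t^{n-1}$, and likewise for $X$. As $S^*X\cong S^*Y$, the Euler
characteristics $e(X)$ and $e(Y)$ agree. Second, the pullback of cohomology classes from
$X$ to $S^*X$ is injective. The differential of $\chi$ identifies the pullbacks of
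$TY\otimes\C$ and $TX\otimes\C$, so both bundles have trivial rational Chern classes.

The rational Chern classes of $V$ of positive degree thus vanish on $\Omega_Y$ and on
$\Omega_X$, and any product of two of them is zero. By \eqref{V}, $\hA[M_\chi]$ is then a
multiple of $c_n(V)[M_\chi]$. We compute this number with a section of $V$ which is the
outward normal along the common boundary of $\Omega_Y$ and $\Omega_X$. The
Poincar\'e--Hopf theorem gives $\pm(e(Y)-e(X))=0$.
\end{proof}

\section{Systems and boundary conditions}\label{s:systems}

We now assume that $\chi$ is admissible in the sense of \cite{BCS}, that is, its components
satisfy the transmission condition. Let $F_1$ and $F_2$ be vector bundles over $Z$. We
consider the operators of order and class zero from \cite{BCS},
\begin{equation}\label{matrix}
\mathcal B=\begin{pmatrix}\Phi_++G&K\\T&S\end{pmatrix}\colon
\begin{matrix}L^2(Y,\C^N)\\ \oplus\\ L^2(Z,F_1)\end{matrix}\longrightarrow
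\begin{matrix}L^2(X,\C^N)\\ \oplus\\ L^2(Z,F_2)\end{matrix}.
\end{equation}
Here $\Phi$ is a matrix of Fourier integral operators associated with $\chi$ whose
amplitudes satisfy the transmission condition. After our identification of the boundaries,
$G$, $K$, $T$ and $S$ are singular Green, potential, trace and pseudodifferential operators
as in \cite{B}.

We use the following results of \cite{BCS}. The adjoint of such an operator belongs to the
class associated with $\chi^{-1}$. The product of two operators associated with $\chi^{-1}$
and $\chi$ is a Boutet de Monvel operator on $Y$. The interior symbol $\sigma(\mathcal B)$,
which is the principal symbol of $\Phi$, and the boundary symbol $\gamma(\mathcal B)$, which
is formed from $\gamma(\Phi)$ and the symbols of the other entries, respect products and
adjoints. If both are invertible, $\mathcal B$ is called elliptic, and it is then Fredholm.

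The class contains the truncation of a Weinstein operator $D$ with the symbol $s_0$. To see
this, take a local generating function $\psi(x,\eta)$ of $\chi$ near the boundary. By
Lemma~\ref{boundary}, $\partial^2_\eta\psi$ vanishes at the boundary, as does
$\partial_\theta^2\phi$. So $\psi(x,\eta)-y\eta$ and $\phi$ give the same trivialization of
the Maslov bundle. The amplitude for $s_0$ is then
$|\det\partial_x\partial_\eta\psi|^{1/2}$, which inherits the transmission condition from
$\chi$. By Corollary~\ref{fredholm}, $D_+$ is elliptic.

For elliptic $\mathcal B$, the pair
\begin{equation}\label{reduced}
\left(s_0^{-1}\sigma(\mathcal B),\
\begin{pmatrix}\gamma(D)^*\otimes1_N&0\\0&1\end{pmatrix}\gamma(\mathcal B)\right)
\end{equation}
is consequently an elliptic symbol in Boutet de Monvel's calculus on $Y$. To such a symbol,
\cite{B} assigns a class in the compactly supported K-theory $K(T^*Y^\circ)$, where $Y^\circ$
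is the interior of $Y$, and shows that the topological index of this class is the index of
the operator. For $F_1=F_2$ the class has a simple description \cite{MSS2}: one represents
the $K_1$-class of \eqref{reduced} by a symbol which does not depend on the covariable over
$Z$ and takes the difference bundle of that symbol. We denote the class of \eqref{reduced} by
$\alpha(\mathcal B)$. It is built from $\chi$, $s_0$ and the two symbols of $\mathcal B$
alone.

\begin{theorem}\label{systems}
For every elliptic operator \eqref{matrix},
\[
\ind\mathcal B=N\int_{M_\chi}\hA(M_\chi)
+\int_{T^*Y^\circ}\ch\alpha(\mathcal B)\,\Td(TY\otimes\C).
\]
\end{theorem}

\begin{proof}
The product $A=\bigl((D_+^*\otimes1_N)\oplus1\bigr)\mathcal B$ is a Boutet de Monvel operator
on $Y$ with the symbol \eqref{reduced}. Its index is the topological index of
$\alpha(\mathcal B)$, which with our orientation is the second integral. On the other hand,
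$\ind A=\ind\mathcal B-N\ind D_+$, and $\ind D_+=\hA[M_\chi]$ by Theorem~\ref{main}.
\end{proof}

\begin{remark}
In the cases listed in Corollary~\ref{vanishing} only the second integral remains. The
bundles over the boundary are arbitrary. We have taken those in the interior to be trivial
because we use the closed case only in the scalar form of Theorem~\ref{closed}; non-trivial
interior bundles are not treated here.
\end{remark}

\appendix

\section{Deformation of the symplectomorphism}\label{a:deform}

\begin{proof}[Proof of Proposition~\ref{deform}]
For small $\eps>0$ choose an even function $\rho\in C_c^\infty(-\eps,\eps)$ with
$0\le\rho\le1$ and $|y_n\rho'(y_n)|\le\eps$ which equals one on some interval
$[-\eps_1,\eps_1]$. A slowly varying function of $\log|y_n|$ has these properties. Put
\[
\beta_t=1-t\rho\quad\text{for }y_n\ge0,\qquad
\beta_t=(1-t)\rho\quad\text{for }y_n\le0 .
\]
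This is smooth, and $m_t=(y_n\beta_t)'$ takes its values in $[-\eps,1+\eps]$.

The equation $\partial_\theta\phi_t=0$ reads $v(x,y)=-y_n\beta_t\,\partial_\theta q$. It
determines $x$, and hence $\xi=\partial_x\phi_t\ne0$ and $\eta=-\partial_y\phi_t$, as
functions of $(y,\theta)$. For $|y_n|\le\eps$ we have $v=O(\eps)$ and therefore
\begin{equation}\label{eta}
\eta=\bigl(\theta',\ \theta_n-m_t(y_n)\,q(y',0,\theta)\bigr)+O(\eps).
\end{equation}
The error is measured in the $C^1$-norm with respect to $\theta$ on $|\theta|=1$, and the
estimate is uniform in $y$, $t$ and $\rho$.

For $m$ in a sufficiently small compact neighborhood of $[0,1]$, the function
\[
1-m\,\partial_{\theta_n}q(y',0,\theta)=(1-m)+m\,\partial_{\theta_n}k
\]
has a positive lower bound. The maps
$\theta\mapsto(\theta',\theta_n-mq(y',0,\theta))$ then form a compact family of homogeneous
diffeomorphisms of the punctured fibers. By \eqref{eta}, $\theta\mapsto\eta$ is such a
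diffeomorphism too if $\eps$ is small. So $\phi_t$ defines a smooth homogeneous map
$\chi_t\colon(y,\eta)\mapsto(x,\xi)$. It satisfies $\xi\,dx=\eta\,dy$, because $\phi_t$
vanishes on its critical set. For $y_n\ge\eps$ it coincides with $\chi$ and for
$y_n\le-\eps$ with the identity, so we can extend it as in (2).

Being symplectic, $\chi_t$ is a local diffeomorphism. It therefore induces a covering of the
closed connected manifold $S^*\tX$ by $S^*\tY$. In the collar,
\[
x_n=y_n(1-\beta_t\,\partial_{\theta_n}q)
\]
has the sign of $y_n$, so $\chi_t$ respects $Z$ and its two sides. Over $Z$ it has $x=y$ and
$\xi=\theta$, and is thus bijective. Hence the covering has one sheet. Finally, (3) holds
because $\beta_0=1$ for $y_n\ge0$ and $\beta_1=0$ for $y_n\le\eps_1$.
\end{proof}

\section{The off-diagonal blocks}\label{a:blocks}

All estimates come from one elementary lemma. Let $r>0$, and let $\psi(\theta)$ be a real
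symbol of order one with $|\partial_{\theta_n}\psi|\ge c>0$ on the support of the amplitudes.
For an integer $\nu\ge0$, an amplitude has \emph{weight} $\nu$ if it is a finite sum
$e=\sum_{j\ge0}r^je_j$ of symbols $e_j(\theta)$ of order $j-\nu$. The functions $\psi$ and
$e_j$ may depend on $r$ and on further variables, as long as their symbol estimates are
uniform. We write $\mu=\langle\theta'\rangle=(1+|\theta'|^2)^{1/2}$.

\begin{lemma}\label{osc}
If $e$ has weight $\nu$, the oscillatory integral $I=\int e^{ir\psi}e\,d\theta_n$ satisfies,
for every $L$,
\[
|I|\le C_L\,r^{-1}\langle r\mu\rangle^{-L}\quad(\nu=0),\qquad
|I|\le C_L\,\mu^{1-\nu}(r\mu)^{-1/2}\langle r\mu\rangle^{-L}\quad(\nu\ge1).
\]
Let $r=|x_n|+|y_n|$ and regard $I$ as a kernel on a quadrant $x_ny_n<0$. The corresponding
operator has norm $O(1)$ if $\nu=0$, and Hilbert--Schmidt norm $O(\mu^{-\nu})$ if $\nu\ge1$.
\end{lemma}

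\begin{proof}
An integration by parts in $\theta_n$ produces a factor $r^{-1}$ and lowers the order by one.
If $r\mu\ge1$, doing this $l$ times bounds the $j$-th term by
$C\mu^{1-\nu}(r\mu)^{j-l}$ for all large $l$.

If $r\mu\le1$, we split the integral with a cut-off function of $r\theta_n$. On
$|\theta_n|\ge1/r$, integration by parts gives $O(r^{\nu-1})$. On $|\theta_n|\le2/r$ we have
$|e|\le C\langle\theta\rangle^{-\nu}$. The integral of this bound is $O(r^{-1})$ for $\nu=0$,
and $O(\mu^{1-\nu}(1+|\log r\mu|))$ for $\nu\ge1$. This proves the pointwise estimates.

For $\nu=0$ the last assertion is Hilbert's inequality for the kernel $1/r$. For $\nu\ge1$
it follows by integrating $|I|^2$ against $r\,dr$.
\end{proof}

Differentiating $e^{ir\psi}e$ with respect to a parameter on which $\psi$ and the $e_j$ depend
smoothly preserves the weight. Differentiating it with respect to $\theta'$ raises the weight
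by one.

\begin{proof}[Proof of Proposition~\ref{blocks}]
The argument is the same for both quadrants $x_ny_n<0$.

(1) The block of $U$ has the kernel
\[
\frac1{2\pi}\int e^{i(x_n\tau-y_nk(\tau))}a(\tau)\,d\tau .
\]
Since $x_n$ and $y_n$ have opposite signs, the phase is $r\psi$ with $|\psi'|\ge c$.
Lemma~\ref{osc} applies with $\mu=1$. The derivative with respect to a parameter has weight
zero, which gives the norm continuity.

The kernel decreases rapidly for $r\ge1$. For $r\le2$ we compare it with that of $U_\infty$.
The frequencies $|\tau|\le2$ contribute bounded terms to both. On $|\tau|\ge1$ we interpolate
linearly between $(k,a)$ and $(k_\infty,a_\infty)$. There $k-k_\infty$ has order zero and
$a-a_\infty$ has order $-1$, so the derivative along the interpolation has weight one. Hence
the difference of the kernels is square integrable on $r\le2$. If $\omega$ denotes the
characteristic function of $[-1,1]$, it follows that
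$P^\perp UP-\omega P^\perp U_\infty P\omega$ is a Hilbert--Schmidt operator. This gives the
estimate for the essential norm.

(2) The symplectomorphism respects the two sides of $Z$. For $y$ outside a neighborhood of
$Z$, the block $\Pi^\perp\Phi\Pi$ therefore has a smooth kernel. So we may assume that $\Phi$
is given by \eqref{kernel}, with $a$ supported in $|y_n|<\eps_0$. Integrating first over
$\theta_n$, we find $\Pi^\perp\Phi\Pi=\zeta''\Op(\bk)$. Here $\Op(\bk)$ is the operator on $Z$
with the kernel
\[
(2\pi)^{1-n}\zeta'(x',y')\int e^{i\langle\exp_{y'}^{-1}x',\theta'\rangle}
\bk(y',\theta')\,d\theta',
\]
and $\bk(y',\theta')\colon L^2(\R_+)\to L^2(\R_-)$ in turn has the kernel
\begin{equation}\label{opsymbol}
\frac1{2\pi}\int e^{i((x_n-y_n)\theta_n+y_nq(y,\theta))}a(y,\theta)\,d\theta_n .
\end{equation}
It suffices to check this identity on test functions supported away from $Z$, for which
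\eqref{opsymbol} decreases rapidly in $\theta'$.

The $\theta_n$-derivative of the phase is $x_n-y_n(1-\partial_{\theta_n}q)$, whose modulus is
at least $cr$. By Lemma~\ref{osc},
\begin{equation}\label{class}
\|\partial_{y'}^\alpha\partial_{\theta'}^\beta\bk\|\le C_{\alpha\beta}\,\mu^{-|\beta|},
\qquad
\partial_{y'}^\alpha\partial_{\theta'}^\beta\bk\ \text{ is compact for }\beta\ne0 .
\end{equation}
Next replace $y_n$ by $\lambda y_n$, $0\le\lambda\le1$, in the arguments of $q$ and $a$. The
derivative with respect to $\lambda$ has the amplitude
$y_n\partial_{y_n}a+iy_n^2a\,\partial_{y_n}q$, which is of weight one. So is $a-a_0$ for
$|\theta'|\ge1$. Hence
\[
\|\bk(y',\theta')-P^\perp U(y',\theta')P\|=O(|\theta'|^{-1}).
\]
Rescaling $\theta'$ conjugates $U(y',\theta')$ by a dilation and does not change the norm of
its blocks. Given $c>c'>\sup_{S^*Z}\|P^\perp UP\|$, there is thus an $R$ with
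$\|\bk\|\le c'$ for $|\theta'|\ge R$.

Symbols satisfying \eqref{class} are those of compact fiber variation, whose calculus is due
to Luke \cite{Lu}. The norm of $\Op(\bk)$ is bounded by finitely many of the constants
$C_{\alpha\beta}$, and a compact-valued symbol of negative order gives a compact operator.
Modulo compact operators, $\Op$ respects products and adjoints, since every error term contains
a $\theta'$-derivative.

Let $\mathbf m(y')$ be the mean of $\bk(y',\cdot)$ over $|\theta'|=R$. By \eqref{class},
$\bk-\mathbf m$ is compact-valued. Take a compactly supported function $0\le f\le1$ on $T^*Z$
which equals one for $|\theta'|\le R$. Replacing $\bk$ by $(1-f)\bk+f\mathbf m$ changes
$\Op(\bk)$ by a compact operator and achieves $\|\bk\|\le c'$ everywhere. Then
$\mathbf l=(c^2-\bk^*\bk)^{1/2}$ satisfies \eqref{class} as well, and
\[
\Op(\bk)^*\Op(\bk)+\Op(\mathbf l)^*\Op(\mathbf l)-c^2
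\]
is compact. Therefore $\|\Op(\bk)\|_\ess\le c$, which proves (2).

(3) The smooth kernels discarded in (2) depend continuously on $t$. In \eqref{opsymbol}, $q$
is now replaced by $\beta_tq$, and $1-\beta_t\partial_{\theta_n}q$ has a uniform positive
lower bound. Differentiation with respect to $t$ preserves the weight, so $\partial_t\bk$
satisfies \eqref{class} uniformly in $t$. Hence $\Op(\bk)$ is Lipschitz continuous in norm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} {\sc M. F. Atiyah \& R. Bott}.
{\em The index problem for manifolds with boundary}.
Differential Analysis (Bombay, 1964), 175--186, Oxford University Press, London, 1964.

\bibitem{BNSS} {\sc A. Baldare, V. E. Nazaikinskii, A. Yu. Savin \& E. Schrohe}.
{\em C$^*$-algebras of transmission problems and elliptic boundary value problems with shift
operators}. arXiv:2605.26593.

\bibitem{BCS} {\sc U. Battisti, S. Coriasco \& E. Schrohe}.
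{\em Fourier integral operators and the index of symplectomorphisms on manifolds with
boundary}. J. Funct. Anal. {\bf 269} (2015), 3528--3574.

\bibitem{B} {\sc L. Boutet de Monvel}.
{\em Boundary problems for pseudo-differential operators}.
Acta Math. {\bf 126} (1971), 11--51.

\bibitem{C} {\sc L. A. Coburn}.
{\em Weyl's theorem for nonnormal operators}.
Michigan Math. J. {\bf 13} (1966), 285--288.

\bibitem{E} {\sc C. L. Epstein}.
{\em Subelliptic Spin$_{\C}$ Dirac operators, III. The Atiyah--Weinstein conjecture}.
Ann. of Math. (2) {\bf 168} (2008), 299--365.

\bibitem{EM} {\sc C. Epstein \& R. Melrose}.
{\em Contact degree and the index of Fourier integral operators}.
Math. Res. Lett. {\bf 5} (1998), 363--381.

\bibitem{Es} {\sc G. I. Eskin}.
Boundary Value Problems for Elliptic Pseudodifferential Equations.
American Mathematical Society, Providence, RI, 1981.

\bibitem{ESS} {\sc E. Ewert, A. Yu. Savin \& E. Schrohe}.
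{\em Elliptic boundary value problems and partial group actions}. arXiv:2605.29750.

\bibitem{H} {\sc L. H\"ormander}.
The Analysis of Linear Partial Differential Operators IV. Springer, Berlin, 1985.

\bibitem{LNT} {\sc E. Leichtnam, R. Nest \& B. Tsygan}.
{\em Local formula for the index of a Fourier integral operator}.
J. Differential Geom. {\bf 59} (2001), 269--300.

\bibitem{Li} {\sc G. S. Litvinchuk}.
Solvability Theory of Boundary Value Problems and Singular Integral Equations with Shift.
Kluwer, Dordrecht, 2000.

\bibitem{Lu} {\sc G. Luke}.
{\em Pseudodifferential operators on Hilbert bundles}.
J. Differential Equations {\bf 12} (1972), 566--589.

\bibitem{MSS1} {\sc S. T. Melo, T. Schick \& E. Schrohe}.
{\em A K-theoretic proof of Boutet de Monvel's index theorem for boundary value problems}.
J. reine angew. Math. {\bf 599} (2006), 217--233.

\bibitem{MSS2} {\sc S. T. Melo, T. Schick \& E. Schrohe}.
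{\em Families index for Boutet de Monvel operators}.
M\"unster J. Math. {\bf 6} (2013).

\bibitem{W1} {\sc A. Weinstein}.
{\em Fourier integral operators, quantization, and the spectra of Riemannian manifolds}.
G\'eom\'etrie symplectique et physique math\'ematique (Aix-en-Provence, 1974), 289--298,
CNRS, Paris, 1975.

\bibitem{W2} {\sc A. Weinstein}.
{\em Some questions about the index of quantized contact transformations}.
RIMS K\^oky\^uroku {\bf 1014} (1997), 1--14.

\end{thebibliography}
\end{document}
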